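# A direct proof that W-spaces are strongly C-selective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Gruenhage and Shen proved that every lower semicontinuous map from a countable regular space to the nonempty subsets of a W-space has a continuous selection. Their proof reduces the problem to theorems of Gruenhage and Michael. We give a half-page proof from the definitions, by pulling the winning strategy back to the domain. We also shorten their proof for GO-spaces, and we replace the CH counterexample in their independence theorem by a simpler one that needs only $\mathfrak d=\omega_1$.

## 1. Introduction

As in [3], all spaces are $T_1$. Let $\varphi$ assign a nonempty set $\varphi(y)\subseteq X$ to each point $y$ of a space $Y$. The map $\varphi$ is *lower semicontinuous* (l.s.c.) if
$$\varphi^{-1}[O]=\{y\in Y:\varphi(y)\cap O\ne\emptyset\}$$
is open for every open $O\subseteq X$. A *selection* of $\varphi$ is a function $f:Y\to X$ with $f(y)\in\varphi(y)$ for all $y$.

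The space $X$ is *strongly C-selective* if every such l.s.c. map on a countable regular space $Y$ has a continuous selection. It is *C-selective* if this holds for maps with closed values. Allowing only the domain $Y=\omega+1$ defines *strongly L-selective* and *L-selective* spaces.

In Gruenhage's game [4] at $x\in X$, player I repeatedly names an open neighbourhood of $x$, and player II picks a point in it. Player I wins if these points converge to $x$. The space is a *W-space* if player I has a winning strategy at every point. Explicitly, there are open sets $\sigma(x,x_1,\dots,x_n)\ni x$, defined for all $n\ge0$ and $x,x_1,\dots,x_n\in X$, such that
$$x_{n+1}\in\sigma(x,x_1,\dots,x_n)\ \text{ for all } n\ge 0\quad\Longrightarrow\quad x_n\to x. \tag{W}$$
On illegal positions we let $\sigma$ take the value $X$. Every first countable space is a W-space, since player I can play a decreasing local base.

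Our subject is the main theorem of Feng, Gruenhage and Shen.

**Theorem 1** ([3, Proposition 4.1]). *Every W-space is strongly C-selective.*

**Previous work.** Michael [6] proved Theorem 1 for first countable spaces. The only proof of the general case that I know is the one in [3]. The later paper [1] quotes the result without a new proof. The argument in [3] has four steps:

1. Build a countable subspace $D\subseteq X$ by closing off under $\varphi$ and $\sigma$.
2. Apply Gruenhage's theorem [4, Theorem 3.3] to get a countable base of $D$ from $\sigma$.
3. Use this base to show that $y\mapsto\varphi(y)\cap D$ is l.s.c.
4. Apply Michael's theorem, which supplies the selection.

**What is new.** The proof in Section 2 builds the selection directly, in one recursion over the finite sequences of $Y$. It needs no auxiliary subspace, no countable base and no quoted theorem. In particular, Michael's theorem becomes a corollary.

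The two operations used in the recursion are standard in selection theory (compare [5]). The idea of letting player II avoid a fixed neighbourhood is the one behind Gruenhage's theorem. The simplification comes from playing that game in the domain.

Sections 3 and 4 are supplements and are not needed for Theorem 1. They simplify the proofs of two further results of [3], and in the second case they also weaken the hypothesis.

## 2. Proof of Theorem 1

Let $Y$ be countable and regular, let $\varphi$ be l.s.c. from $Y$ to the nonempty subsets of $X$, and let $\sigma$ satisfy (W).

**Two ways to shrink a map.** Each of the following operations turns an l.s.c. map $\psi$ with nonempty values into another such map.

* *Pinning at $y$.* Replace $\psi(y)$ by a one-point subset. Each set $\psi^{-1}[O]$ loses at most the point $y$, so it stays open.
* *Cutting by $U$ over $V$*, where $U\subseteq X$ is open and $V\subseteq\psi^{-1}[U]$ is closed in $Y$. Replace $\psi(z)$ by $\psi(z)\cap U$ for every $z\in V$. The new preimage of an open set $O$ is the open set $(\psi^{-1}[O]\setminus V)\cup\psi^{-1}[O\cap U]$.

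**The selection.** Start with $\psi=\varphi$, and treat the countably many finite sequences $(y,y_1,\dots,y_n)$ in $Y$, $n\geq 0$, one after another, as follows.

1. Pin $\psi$ at $y,y_1,\dots,y_n$. For a pinned point $z$, write $\psi(z)=\{f(z)\}$.
2. Let $U=\sigma(f(y),f(y_1),\dots,f(y_n))$. The open set $\psi^{-1}[U]$ contains $y$, so by regularity it contains a closed neighbourhood $V(y,y_1,\dots,y_n)$ of $y$. Cut $\psi$ by $U$ over this neighbourhood.

Values only shrink and never become empty, so a pinned value never changes. Every point $z$ is eventually pinned, and $f(z)$ belongs to $\psi(z)$ at every stage. Hence $f$ is a selection of $\varphi$, and for every finite sequence we have
$$f\big[V(y,y_1,\dots,y_n)\big]\subseteq\sigma\big(f(y),f(y_1),\dots,f(y_n)\big). \tag{1}$$

**Continuity.** Suppose $f$ is not continuous at $y$. Then $f(y)$ has a neighbourhood $O$ that contains the image of no neighbourhood of $y$. So we can choose successively
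$$y_{n+1}\in V(y,y_1,\dots,y_n)\quad\text{with}\quad f(y_{n+1})\notin O\qquad(n\ge0).$$
By (1) and (W), $f(y_n)\to f(y)$. This is a contradiction. ∎

## 3. GO-spaces

A *GO-space* is a linearly ordered set with a topology that refines the order topology and has a base of convex sets. In [3], the next theorem is proved by a second closing-off construction. It is enough to refine the topology once, independently of the map.

**Theorem 2** ([3, Proposition 4.2]). *If $X$ is a GO-space and $E$ is countable and metrizable, then $E\times X$ is C-selective. In particular, $X$ is C-selective.*

*Proof.* Call a side $(\leftarrow,x)$ or $(x,\to)$ of $x$ *remote* if $x$ is in its closure but not in the closure of any countable subset of it. Let $R_x$ be $X$ minus the remote sides of $x$. Since $R_x\setminus\{x\}$ is open, the sets $O\cap R_x$, with $O\ni x$ open, form local bases for a finer topology. Call the resulting space $X'$.

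The space $X'$ is first countable. Indeed, each side of $x$ either misses an $X'$-neighbourhood of $x$ or contains a countable set accumulating at $x$. In the second case the points of that set serve as endpoints of basic neighbourhoods.

We need the following fact.

$(*)$ *If countably many closed sets $F_j\subseteq X$ miss $x$, then $x$ has an open neighbourhood $N$ in $X$ with $N\cap F_j\subseteq R_x$ for all $j$.*

For each $j$, choose a convex open $O_j\ni x$ missing $F_j$, and choose a point of $O_j$ on each remote side of $x$. Some convex open $N\ni x$ misses all these countably many points. By convexity, $N\setminus R_x\subseteq O_j$ for all $j$. This proves $(*)$.

Now let $Y$ be countable and regular, and let $\varphi$ be l.s.c. from $Y$ to the nonempty closed subsets of $E\times X$. Let $(e,x)\in\varphi(y)$, and let $B=G\times(O\cap R_x)$ be a basic open neighbourhood of $(e,x)$ in $E\times X'$. Obtain $N$ by applying $(*)$ to those sections
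$$\{t\in X:(d,t)\in\varphi(z)\}\qquad(d\in E,\ z\in Y)$$
that miss $x$.

If $\varphi(z)$ meets $G\times(O\cap N)$ at $(d,t)$, then either $(d,x)\in\varphi(z)$ or $t\in R_x$. In both cases $\varphi(z)$ meets $B$. So $\varphi^{-1}[B]$ is a neighbourhood of $y$.

Thus $\varphi$ is still l.s.c. into the first countable space $E\times X'$. Theorem 1 gives a selection that is continuous into $E\times X'$, and hence into $E\times X$. ∎

## 4. The independence theorem

A space is *Fréchet* if each point in the closure of a set is the limit of a sequence from that set. Section 6 of [3] shows that the following statement is independent of ZFC.

**(S)** *A space is strongly L-selective if and only if it is L-selective and Fréchet.*

Most of the work there is the counterexample [3, Example 6.3]. It uses CH, a selective ultrafilter, and a transfinite recursion through all set-valued maps. We keep its underlying set and its idea of choosing between two columns, but read the topology directly off a dominating family. Chen-Mertens and Szeptycki [1] used such a family, together with a reflection argument, to build an L-selective space for a different purpose.

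**Theorem 3.** *If $\mathfrak d=\omega_1$, there is a countable regular Fréchet space that is L-selective but not strongly L-selective.*

"Almost all" means all but finitely many. For nonempty sets $F_i$, write $F_i\to p$ if every neighbourhood of $p$ meets almost all $F_i$. By pinning at $\omega$, a space is strongly L-selective exactly when $F_i\to p$ always yields points $x_i\in F_i$ with $x_i\to p$. It is L-selective exactly when this holds for closed $F_i$.

We use the usual diagonal argument.

**(D)** *If every finite intersection of the sets $W_0,W_1,\dots$ meets almost all of the nonempty sets $F_i$, then there are $x_i\in F_i$ such that each $W_k$ contains almost all $x_i$.*

To see this, take $x_i\in F_i\cap\bigcap_{j<k}W_j$ with $k\le i$ as large as possible.

*Proof of Theorem 3.* **The space.** Since $\mathfrak d=\omega_1$, there are $h_\alpha\in\omega^\omega$, $\alpha<\omega_1$, such that every $h\in\omega^\omega$ is pointwise at most $h_\alpha$ for uncountably many $\alpha$. By taking pseudo-intersections and thinning them out, choose infinite sets $A_\alpha\subseteq\omega$ such that:

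* $A_\beta\setminus A_\alpha$ is finite whenever $\alpha<\beta$;
* $h_\alpha(m)<n$ whenever $m<n$ are both in $A_\alpha$.

Put
$$C_n=\{n\}\times(\omega+1),\qquad S_\alpha=A_\alpha\times\omega,\qquad H_\alpha=\{(n,k)\in S_\alpha:k\le h_\alpha(n)\}.$$
Let $X$ be the product space $\omega\times(\omega+1)$ with one extra point $\infty$. The basic neighbourhoods of $\infty$ are the complements of finite unions of columns $C_n$ and sets $H_\alpha$. They are clopen, so $X$ is regular. Let $c(x)=n$ for $x\in C_n$, and let $c(\infty)=\omega$.

**$X$ is not strongly L-selective.** We have $\{i\}\times\omega\to\infty$. Given a selection $x_i=(i,h(i))$, choose $\alpha$ with $h\le h_\alpha$. Then $x_i\in H_\alpha$ for every $i\in A_\alpha$, so $x_i\not\to\infty$.

**$X$ is L-selective.** Let $F_i\to p$, with each $F_i$ closed. If $p\ne\infty$, apply (D) to a countable base at $p$. So assume $p=\infty$.

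*Claim. If $U$ is a basic neighbourhood of $\infty$, then for all sufficiently large $\delta<\omega_1$ the set $U\setminus S_\delta$ meets almost all $F_i$.*

After discarding finitely many indices, the closed sets $G_i=F_i\cap U$ are nonempty, and $G_i\to\infty$. By (D), choose $x_i\in G_i$ with $c(x_i)\to\omega$. If $G_i$ contains the limit point of the column of $x_i$, replace $x_i$ by that point.

Points outside $\omega\times\omega$ lie in no $S_\delta$, so only the indices in $I=\{i:x_i\in\omega\times\omega\}$ matter. For $i\in I$, the closed set $G_i$ meets the column of $x_i$ in a finite subset of $\omega\times\omega$. Each column is used for only finitely many $i$. So a single $h_\alpha$ bounds all these finite sets, which gives
$$i\in I\ \text{ and }\ c(x_i)\in A_\alpha\quad\Longrightarrow\quad G_i\cap C_{c(x_i)}\subseteq H_\alpha. \tag{2}$$

By (D) again, choose $x_i'\in G_i$ such that $c(x_i')\to\omega$ and almost all $x'_i$ lie outside $H_\alpha$. Each natural number belongs to $e_i=\{c(x_i),c(x_i')\}$ for only finitely many $i$. So there is $\beta\ge\alpha$ such that $n\le h_\beta(m)$ whenever $e_i=\{m,n\}$ with $m<n<\omega$. Thus $A_\beta$ contains no two-element set $e_i$.

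Let $\delta\ge\beta$. For all large $i\in I$, the inclusion $G_i\subseteq S_\delta$ would give $e_i\subseteq A_\alpha\cap A_\beta$. By (2) and $x_i'\notin H_\alpha$, the set $e_i$ would then have two elements, which is impossible. This proves the Claim.

Let $\mathcal U_\delta$ be the countable family of basic neighbourhoods of $\infty$ defined from columns and sets $H_\alpha$ with $\alpha<\delta$. Choose countable ordinals $\delta_0<\delta_1<\cdots$ so that, for every $U\in\mathcal U_{\delta_n}$, the conclusion of the Claim holds from $\delta_{n+1}$ on. Put $\delta=\sup_n\delta_n$.

Now (D) applies to the sets $U\setminus S_\delta$ with $U\in\mathcal U_\delta$. It gives points $x_i\in F_i$ that eventually avoid each column, each $H_\alpha$ with $\alpha<\delta$, and $S_\delta$. Every $H_\alpha$ with $\alpha\ge\delta$ is covered by $S_\delta$ and finitely many columns. Therefore $x_i\to\infty$.

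**$X$ is Fréchet.** If $p\in\overline{\{a_0,a_1,\dots\}}$, apply L-selectivity to $\{a_0,\dots,a_i\}\to p$. ∎

So (S) fails when $\mathfrak d=\omega_1$, and in particular under CH. For the consistency of (S), I have no simplification of the argument in [3], and I recall it for completeness.

A space is $\alpha_1$ if, given countably many sequences converging to a point, some sequence converging to that point contains almost all terms of each. Dow and Steprāns [2] proved it consistent that every countable Fréchet $\alpha_1$-space is first countable. Assume this statement.

A strongly L-selective space is L-selective, and it is Fréchet because the constant sequence $F_i=A$ converges to each point of $\overline A$.

Conversely, let $X$ be L-selective and Fréchet. Suppose that for each $n$ the points $x_{n,m}\ne p$ converge to $p$ as $m\to\infty$. The sets $\{x_{0,n},x_{n,m}\}$, indexed by $(n,m)\in\omega\times\omega$, converge to $p$. A convergent selection takes each value $x_{0,n}$ only finitely often, so for each $n$ it picks $x_{n,m}$ for almost all $m$. Hence $X$ is $\alpha_1$, and its countable subspaces are first countable.

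Given $F_i\to p$, choose $x_i\in\overline{F_i}$ with $x_i\to p$, and then countable sets $D_i\subseteq F_i$ with $x_i\in\overline{D_i}$. Then $D_i\to p$. Theorem 1, applied to the first countable space $\{p\}\cup\bigcup_iD_i$, gives a convergent selection. So (S) holds.
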